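\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{vartheorem}{Theorem 1 (quantitative form)}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ucal}{\mathcal U}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[A direct construction of self-shrinkers]{A Direct Construction of Complete Embedded Self-Shrinkers of High Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nguyen and of Kapouleas, Kleene and M{\o}ller that the union of a sphere and a plane can be desingularized to embedded self-shrinkers with one conical end. Our approximate solution is Scherk's equation read in logarithmic spherical coordinates. It has no free parameter, its error is given by a closed formula, and its linearized equation can be solved with no cokernel. A single iteration then gives the exact solution.
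\end{abstract}

\maketitle

\section{Introduction}

A surface in $\R^3$ with position vector $X$, unit normal $\nu$ and mean curvature vector $H\nu$ is a \emph{self-shrinker} if
\begin{equation}\label{eq:shrinker}
H+X\cdot\nu=0.
\end{equation}
Such surfaces model singularities of the mean curvature flow \cite{Hu}. Two examples are the sphere $S=\{|X|=\sqrt2\}$ and the plane $P=\{X_3=0\}$, which cross along a circle $\Gamma$.

On numerical evidence, Ilmanen \cite{Il} predicted a family of embedded self-shrinkers that resemble $S\cup P$, with $\Gamma$ replaced by a ring of handles. For large genus they were constructed by Nguyen \cite{N1,N2,N3} and, independently, by Kapouleas, Kleene and M{\o}ller \cite{KKM}. Both proofs follow the desingularization method of Kapouleas \cite{Ka} (see also Traizet \cite{Tr}), in which the handles are modeled on the Scherk surface
\[
\Sigma_0=\{(x,y,z)\in\R^3 \mid \sinh x\sinh z=\sin y\}.
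\]
Examples of every genus were later found by Buzano, H.~T.~Nguyen and Schulz \cite{BNS}, using equivariant min-max theory, and by Hoffman, Mart\'in and White \cite{HMW}, using the flow itself and the multiplicity one theorem \cite{BK}. To our knowledge, these two approaches do not give property (vi) below, which locates the handles to within $o(1/m)$.

We prove the main theorem of \cite{N3} using only classical linear estimates and the maximum principle.

\begin{theorem}\label{thm:main}
For every sufficiently large integer $m$ there is a surface $N_m\subset\R^3$ such that:
\begin{enumerate}
\item $N_m$ is a smooth, complete, connected, properly embedded solution of \eqref{eq:shrinker}, with genus $m-1$ and one end.
\item The half-turn about the $X_1$-axis preserves $N_m$.
\item The reflections in the planes through the $X_3$-axis at angles $\frac{\pi}{2m}+\frac{k\pi}{m}$, $k\in\Z$, to the $X_1$-axis preserve $N_m$.
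\item As $m\to\infty$, $N_m$ converges smoothly to $S\cup P$ on compact subsets of $\R^3\setminus\Gamma$. In particular, it converges to $S$ on compact subsets of $\{X_3>0\}$.
\item $N_m$ is asymptotic to a cone.
\item As $m\to\infty$, $\frac{m}{\sqrt2}(N_m-\sqrt2\,e_1)$ converges to $\Sigma_0$ on compact sets, in $C^k$ for every $k$.
\end{enumerate}
\end{theorem}

Here is the plan. We write down an initial surface $M$ and look for $N_m$ as the normal graph of a function $u$ on $M$. The equation takes the form $E+Lu+Q(u)=0$, where
\[
E=H+X\cdot\nu,\qquad Lu=\Delta u-X\cdot\nabla u+(|A|^2+1)u,
\]
and $Q$ collects the nonlinear terms. In suitable norms, $E$ has size $O(m^{-3})$ (Section \ref{sec:error}), the equation $Lu=f$ can be solved with a bound independent of $m$ (Section \ref{sec:linear}), and $Q$ has Lipschitz constant $O(m^2\eps)$ on a ball of radius $\eps$ (Section \ref{sec:quadratic}). Since $m^2\cdot m^{-3}\to0$, the natural iteration converges (Section \ref{sec:fixed}).

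\subsection{What is different from earlier constructions}
Under the imposed symmetries, $\Sigma_0$ has one bounded Jacobi field, which corresponds to changing the radius of $\Gamma$. In \cite{N3,KKM} the linear problem on $\Sigma_0$ is solved among decaying functions, so this field creates a cokernel. To cancel it, one unbalances the Scherk surface and constructs a family of rotationally symmetric self-shrinking caps to fit the tilted wings.

We allow solutions that do not decay along the wings. The Jacobi field is then coupled to the hemispheres, on which the limiting problem is a Neumann problem with trivial kernel. Two applications of Green's formula make this precise. There is no unbalancing, no family of caps, and no patching of local solutions.

What makes this sufficient is the choice of coordinates. In ours, the metric $e^{-|X|^2/2}\delta$, for which self-shrinkers are minimal, is constant up to terms of second order along $\Gamma$. The initial error is therefore smaller by a factor $m$ than in \cite{N3}, and a parity argument gains one more factor in the critical direction. Finally, an iteration needs no compact embedding, so we do not need Banach spaces of asymptotically conical functions.

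\subsection{What is borrowed from earlier constructions}
The configuration and its symmetries are those of \cite{Il,N3,KKM}. Jacobi fields are analyzed through the Gauss map, as in \cite{MR,Ka}. On the end we use two ideas from \cite{N2,N3}: the maximum principle on sectors, and the passage to the heat equation. Proving a uniform estimate by contradiction is a standard device in gluing; see for instance \cite{MMR}. Scherk-type surfaces have been glued without unbalancing in \cite{KW,FT}, where the symmetries remove the kernel altogether. Neumann problems on the pieces of a desingularization appear in the index computations of \cite{CSW}. The first identity in \eqref{eq:identities} is a version, for approximate solutions, of one in \cite{CM}. The final iteration is that of Graves \cite{Gr}.

\subsection*{Remark}
In \cite{N3} the dilation factor in (vi) is printed as $m$, although the construction there uses $m/\sqrt2$. With the factor $m$ the limit is $\sqrt2\,\Sigma_0$, as the spacing of the mirror planes in (iii) requires.

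\subsection{Notation}
\begin{itemize}
\item The integer $m$ is large, $\alpha\in(0,1)$ is fixed, and constants $C$ do not depend on $m$. The ball of radius $R$ about the origin is $B_R$.
\item $A=-d\nu$ is the shape operator, so $H=\tr A$. We put $h=X\cdot\nu$.
\item $\mu$ is the area measure multiplied by $e^{-|X|^2/2}$. The operator $L$ is symmetric with respect to $\mu$.
\item $\varrho=\max(1,|X|)$. For $p\in M$, we write $\|\phi\|_{k,p}$ for the $C^{k,\alpha}$ norm of $\phi$ on the geodesic ball of radius $\varrho(p)/m$ about $p$, computed after dilating this ball to radius $1$. The values of $\phi$ are not rescaled, and tensors are measured by their Cartesian components.
\end{itemize}

\section{Construction of the initial surfaces}

\subsection{The Scherk surface}
The surface $\Sigma_0$ is minimal and connected. Along it, the gradient of $\sinh x\sinh z-\sin y$ has length $\cosh x\cosh z$, so a unit normal is
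\begin{equation}\label{eq:normal}
n=\Big(\tanh z,\ -\frac{\cos y}{\cosh x\cosh z},\ \tanh x\Big).
\end{equation}
Let $\Sigma$ be the quotient of $\Sigma_0$ by $y\mapsto y+2\pi$. We call a function \emph{symmetric} if it is odd under $(x,y,z)\mapsto(x,-y,-z)$ and even under the reflections $y\mapsto(2k+1)\pi-y$, $k\in\Z$. Such a function is $2\pi$-periodic in $y$ and vanishes on the lines $\{y\in\pi\Z,\ z=0\}$.

\begin{lemma}\label{lem:scherk}
$\Sigma$ is a sphere with four punctures. Every bounded symmetric solution of $\Delta u+|A|^2u=0$ on $\Sigma$ is a multiple of $\tanh z$.
\end{lemma}

\begin{proof}
By \eqref{eq:normal} and the equation of $\Sigma_0$, the Gauss map $n$ is a bijection from $\Sigma$ onto $\mathbf S^2\setminus\{\pm e_1,\pm e_3\}$. By minimality it is conformal, and it turns the equation into $\Delta_{\mathbf S^2}u+2u=0$. A bounded solution extends across the punctures, so it is a linear combination of $n_1,n_2,n_3$. Since $n_2$ is odd under the reflections and $n_3$ is even under $(x,y,z)\mapsto(x,-y,-z)$, only $n_1$ can occur.
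\end{proof}

\subsection{Wrapping the Scherk surface around $\Gamma$}
Off the $X_3$-axis we use the coordinates $(\xi,\theta,\zeta)$ and $(x,y,z)$ given by
\[
X=\sqrt2\,e^{\xi}(\sech\zeta\cos\theta,\ \sech\zeta\sin\theta,\ \tanh\zeta),\qquad (x,y,z)=m(\xi,\theta,\zeta).
\]
Thus $S=\{\xi=0\}$ and $P=\{\zeta=0\}$. The Euclidean metric is $|X|^2g_0$, where
\begin{equation}\label{eq:metric}
g_0=d\xi^2+\sech^2\zeta\,(d\theta^2+d\zeta^2)
\end{equation}
is the product metric of $\R\times\mathbf S^2$. Let $s=\max(|x|,|z|)$, with $s=\infty$ on the axis. The neighborhood $\ucal=\{s\le m/4\}$ of $\Gamma$ lies in $\{1<|X|<2\}$.

\begin{definition}
Fix a smooth even function $\eta:\R\to[0,1]$ that equals $1$ on $[-\frac18,\frac18]$ and has support in $(-\frac14,\frac14)$. The initial surface $M$ is the closure in $\R^3$ of the set
\[
\sinh x\sinh z=\eta(\xi)\,\eta(\zeta)\sin y .
\]
The normal $\nu$ points to the side on which the left member is the larger.
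\end{definition}

Outside $\ucal$ the surface $M$ coincides with $S\cup P$. Hence $E$ is supported in $\ucal$, and $A$, $h$ and $X_3$ vanish on $M\setminus B_2$. In the coordinates $(x,y,z)$, the part $M'=M\cap\{s\le m/8\}$ is a piece of $\Sigma_0$. Since $\sinh1>1$, the part $\{s\ge1\}$ consists of two \emph{vertical wings} and two \emph{horizontal wings}, given respectively by
\begin{equation}\label{eq:wings}
x=\arsinh\frac{\eta(z/m)\sin y}{\sinh z}\quad(|z|\ge1),\qquad
z=\arsinh\frac{\eta(x/m)\sin y}{\sinh x}\quad(|x|\ge1).
\end{equation}

The half-turn $(x,y,z)\mapsto(x,-y,-z)$ and the reflections $y\mapsto(2k+1)\pi-y$ are the isometries in (ii) and (iii) of Theorem \ref{thm:main}. They preserve $M$; the half-turn exchanges its two sides and the reflections do not. So the normal graph of a symmetric function satisfies (ii) and (iii). The functions $E$, $h$ and $X_3$ are symmetric, and $L$ preserves symmetry.

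\begin{proposition}\label{prop:initial}
The surface $M$ has the following properties.
\begin{enumerate}
\item It is smooth, connected and properly embedded, with genus $m-1$ and one end. It converges as in (iv) and (vi) of Theorem \ref{thm:main}.
\item On the wings, within $\ucal$, the quantities $A/m$, $E/m$, $h$ and the coefficients of $m^{-2}L$ differ from those of $S$ or $P$ by $O(e^{-s})$, together with their derivatives in the coordinates of \eqref{eq:wings}.
\item The dilated balls that define $\|\cdot\|_{k,p}$ have uniformly bounded geometry, and $\|A\|_{1,p}\le C(1+me^{-s(p)})$. The normal segments of length $\varrho/(Cm)$ issuing from distinct points of $M$ are disjoint.
\item For $1\le t\le m/4$, the area of $M\cap\{s\le t\}$ is at most $Ct/m$. Moreover,
\begin{equation}\label{eq:area}
\int_{M\cap B_2}e^{-s/4}\,d\mu\le \frac Cm,\qquad\text{and}\qquad |X_3|\le\frac{2s}{m}\ \text{ on } M.
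\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The piece $M'$ is a connected $m$-fold cover of a sphere with four holes, and $M\cup\{\infty\}$ is obtained from it by adding four discs. So $M\cup\{\infty\}$ is orientable with Euler characteristic $4-2m$, and the genus is $m-1$.

By \eqref{eq:metric}, $m^2$ times the Euclidean metric is uniformly equivalent on $\ucal$ to $dx^2+dy^2+dz^2$, and all derivatives of its coefficients are uniformly bounded. Also, $\frac m{\sqrt2}(X-\sqrt2\,e_1)$ converges smoothly to $(x,y,z)$ on compact sets. The functions in \eqref{eq:wings} are $O(e^{-s})$ with all their derivatives. These facts give the convergence in (i). They also give (ii), because the quantities listed there are smooth functions of the $2$-jet of the graph function, with bounds independent of $m$. Since $M\cap\{s\le2\}$ is a fixed periodic surface in the coordinates $(x,y,z)$, (iii) follows as well.

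Each band $M\cap\{j\le s\le j+1\}$ that meets $\ucal$ consists of $m$ periods of area $O(m^{-2})$. Summing over $j$ gives the area bound and the integral bound in (iv). Finally, $|X_3|=|X|\,|\tanh\zeta|\le2|\zeta|$ in $B_2$.
\end{proof}

\section{Estimates on the initial surfaces}\label{sec:error}

The weight $\omega=1+m^2e^{-s/2}$ varies by a bounded factor on each of the balls that define $\|\cdot\|_{k,p}$. We work with the norms
\[
\|u\|_2=\sup_{p\in M}\frac{\|u\|_{2,p}}{\varrho(p)},\qquad
\|f\|_0=\sup_{p\in M}\frac{\varrho(p)\,\|f\|_{0,p}}{\omega(p)}+\Big|\int_M fh\,d\mu\Big| .
\]
The weight permits $f$ to be large near $\Gamma$, and the last term records the one component of $f$ that must nevertheless be small.

\begin{lemma}\label{lem:formula}
Define the following functions of $\zeta$:
\[
J=\sqrt{1+\frac{\sinh^2\zeta}{\cosh^2m\zeta}},\qquad a=\frac{J'\cosh^2\zeta}{J^2},\qquad b=\frac{\tanh m\zeta}{J}.
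\]
Then on $M'$ we have $h=|X|\,b$ and
\begin{equation}\label{eq:E}
|X|\,E=a\tanh x+2(e^{2\xi}-1)\,b .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry and continuity we may assume that $z>0$. There $M'$ is a graph $\xi=U(\theta,\zeta)$, and $\nu$ points toward increasing $\xi$. Let $D$ and $\dv$ be the flat operators in $(\theta,\zeta)$, and let $W=\sqrt{1+|DU|^2}$. The graph is a dilate of a piece of $\Sigma_0$, so $\dv(DU/W)=0$ and $(1,-DU)/W=n$. By \eqref{eq:normal}, $W=\coth z$ and $U_\zeta/W=-\tanh x$. Hence
\[
1+\cosh^2\zeta\,|DU|^2=W^2+\frac{\sinh^2\zeta}{\sinh^2z}=W^2J^2 .
\]
In the product metric $g_0$, the $\xi$-component of the unit normal is therefore $1/(WJ)=b$, and the mean curvature is
\[
H_0=\cosh^2\zeta\,\dv\frac{DU}{WJ}=\cosh^2\zeta\,\Big(\frac1J\Big)'\,\frac{U_\zeta}{W}=a\tanh x .
\]
In the conformal metric $|X|^2g_0$ we obtain $|X|H=H_0-2b$ and $h=|X|b$. Since $|X|^2=2e^{2\xi}$, this gives \eqref{eq:E}.
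\end{proof}

\begin{proposition}\label{prop:error}
We have $\|E\|_{1,p}\le Cm^{-1}e^{-s(p)/2}$ for all $p\in M$, and $\|E\|_0\le Cm^{-3}$.
\end{proposition}

\begin{proof}
On $\{s\ge m/8\}$, Proposition \ref{prop:initial}(ii) bounds $E$ and its derivatives in the coordinates of \eqref{eq:wings} by $Cme^{-s}\le Cm^{-3}e^{-s/2}$. So we need only consider $M'$. There \eqref{eq:E} reads
\[
m|X|\,E=\Big(\frac{ma}{\tanh z}+\frac{2m(e^{2x/m}-1)}{J\tanh x}\Big)\tanh x\tanh z .
\]
The function
\[
ma=\frac{\cosh^2\zeta}{2J^3}\,\frac{d}{dz}\Big(\frac{m^2\sinh^2(z/m)}{\cosh^2z}\Big)
\]
is odd in $z$, and it is uniformly bounded with all its $z$-derivatives. Hence the first factor above is $O(1+s)$ with its derivatives in $(x,z)$. On $M'$ we have $\tanh x\tanh z=\sin y\sech x\sech z$, which is $O(e^{-s})$ with its derivatives. This proves the first estimate, and bounds the supremum in $\|E\|_0$ by $Cm^{-3}$.

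It remains to estimate $\int_{M'}Eh\,d\mu$. Let $\mu_0$ be the area measure of $M'$ in the metric $g_0$, so that $d\mu=w(\xi)\,d\mu_0$ with $w=2\exp(2\xi-e^{2\xi})$. By Lemma \ref{lem:formula},
\[
\int_{M'}Eh\,d\mu=\int_{M'}\big(ab\tanh x+2(e^{2\xi}-1)b^2\big)\,w(\xi)\,d\mu_0 .
\]
Replace $e^{2\xi}-1$ by $2\xi$ and $w(\xi)$ by $w(0)$. The new integrand is odd under the map $(\xi,\theta,\zeta)\mapsto(-\xi,-\theta,\zeta)$, which preserves $M'$ and $\mu_0$, so its integral vanishes. The replacement changes the integrand by at most
\[
C\big(|\xi\,a\tanh x|+\xi^2b^2\big)\le Cm^{-2}(1+s)^2e^{-s},
\]
and the integral of this is $O(m^{-3})$ by \eqref{eq:area}.
\end{proof}

\section{The linearized equation}\label{sec:linear}

For $R\ge3$ let $M_R=M\cap\overline{B_R}$. In the next two subsections, $u\in C^2(M_R)$ is a symmetric function that vanishes on $\partial M_R$, and $f=Lu$. The constants do not depend on $R$.

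\subsection{The linearized equation on the wings}

\begin{lemma}\label{lem:wings}
There is a constant $s_0\ge1$ such that, with $K=(M\cap\{s\le s_0\})\cup(S\setminus\ucal)$,
\[
\sup_{M_R}\frac{|u|}{\varrho}\le C\Big(\sup_K|u|+\sup_{M_R}\frac{\varrho|f|}{\omega}\Big).
\]
\end{lemma}

\begin{proof}
Suppose that $\beta>0$ and $L\beta\le-\omega/(32\varrho)$ on some region, and that $|u|/\beta$ attains a positive maximum $t$ at an interior point. We may assume that $u>0$ there. Then $u-t\beta$ has a maximum equal to zero, so $f\le tL\beta$ at this point, and $t\le32\sup\varrho|f|/\omega$. By symmetry, it suffices to find such a $\beta$ on the two kinds of region below, with $\beta\le2\varrho$ and with $\beta\ge\frac12$ where the region meets $K$.

On the part $\{s_0\le z\le m/4\}$ of the upper vertical wing, take
\[
\beta=2-e^{-z/2}-8\zeta^2\in[\tfrac12,2].
\]
The operator of the sphere is $L_S=\frac12\cosh^2\zeta\,(\partial_\theta^2+\partial_\zeta^2)+2$, so $L_S\beta\le-\frac18m^2e^{-s/2}-4$. By Proposition \ref{prop:initial}(ii), $|L\beta-L_S\beta|\le Cm^2e^{-s}$. Hence $L\beta\le-\omega/16$ if $s_0$ is large.

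On the horizontal wings, $u$ vanishes along the rays $y\in\pi\Z$. On the sectors $\{s\ge s_0,\ 0\le y\le\pi\}$, take
\[
\beta=|X|\cos\Big(\frac y2-\frac\pi4\Big)\ge\frac{|X|}{\sqrt2}.
\]
The operator of the plane gives $L_P\beta=(1-m^2/4)\,\beta/|X|^2\le-m^2/(8|X|)$. The difference $L\beta-L_P\beta$ is $O(m^2e^{-s})$ in $\ucal$ and zero elsewhere. For large $s_0$ we get $L\beta\le-m^2/(16|X|)\le-\omega/(32\varrho)$. The origin causes no trouble: $u$ vanishes on two transverse lines through it, so $u/\beta\to0$ there.
\end{proof}

\subsection{The uniform estimate}
We use two identities, valid on any surface:
\begin{equation}\label{eq:identities}
Lh=2h-E-X\cdot\nabla E,\qquad LX_3=|A|^2X_3+E\nu_3 .
\end{equation}
For the first, dilate the surface by $1+t$. The derivative of $H+X\cdot\nu$ at $t=0$ is $-H+h=2h-E$. It is also $Lh+X\cdot\nabla E$, because the variation field $X$ has normal component $h$. The second follows from $\Delta X_3=H\nu_3$ and $X\cdot\nabla X_3=X_3-h\nu_3$.

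\begin{proposition}\label{prop:apriori}
For all large $m$ and all $R\ge3$,
\[
\sup_{M_R}\frac{|u|}{\varrho}\le C\Big(\sup_{M_R}\frac{\varrho|f|}{\omega}+\Big|\int_{M_R}fh\,d\mu\Big|\Big).
\]
\end{proposition}

\begin{proof}
If not, there is a sequence of examples with $m\to\infty$ in which $\sup|u|/\varrho=1$ and the expression in parentheses tends to zero. We pass to subsequences freely.

\emph{Step 1: two limits.} In the coordinates $(x,y,z)$, the operators $2m^{-2}L$ converge on compact subsets of $\Sigma$ to $\Delta+|A|^2$, and $m^{-2}f\to0$. By interior $W^{2,p}$ estimates \cite[Theorem 9.11]{GT} and Lemma \ref{lem:scherk},
\[
u\to c\tanh z\quad\text{locally uniformly on }\Sigma,
\]
for some constant $c$. Over compact subsets of the open upper hemisphere $S^+$ of $S$, we have $L\to\Delta_S+2$ and $f\to0$, since $\omega$ is bounded there. So $u$ converges locally uniformly to a bounded solution $v$ of $\Delta_Sv+2v=0$ on $S^+$. As $u$ is invariant under rotation by $2\pi/m$, the limit $v$ is rotationally symmetric. It solves $v''+4\sech^2\zeta\,v=0$ in the variable $\zeta$, so it is smooth up to the equator.

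\emph{Step 2: $v=0$.} Since $h$ is supported in $B_2$, Green's formula and \eqref{eq:identities} give
\[
\int fh\,d\mu=2\int uh\,d\mu-\int u\,(E+X\cdot\nabla E)\,d\mu .
\]
The left side tends to zero. By Proposition \ref{prop:error}, $|E|+|\nabla E|\le Ce^{-s/2}$, so the last integral is $O(1/m)$ by \eqref{eq:area}. Therefore $\int uh\,d\mu\to0$.

The function $uh$ is bounded and even under the half-turn. Away from $\Gamma$, $h$ tends to $\sqrt2$ over $S^+$ and to $0$ over $P$. By Proposition \ref{prop:initial}(iv), no area concentrates at $\Gamma$. It follows that $\int_{S^+}v=0$.

Integrating the equation for $v$ now shows that its normal derivative vanishes on the equator. So the even extension of $v$ solves $\Delta_Sv+2v=0$ on all of $S$. The eigenvalues of $-\Delta_S$ are $k(k+1)/2=0,1,3,\dots$, so $v=0$.

\emph{Step 3: $c=0$.} The function $X_3$ on $M$ is also supported in $B_2$, so
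\[
\int fX_3\,d\mu=\int u|A|^2X_3\,d\mu+\int uE\nu_3\,d\mu .
\]
By \eqref{eq:area}, $\int\omega|X_3|\,d\mu\le C$, so the left side tends to zero. The last integral is $O(1/m)$. Therefore $\int u|A|^2X_3\,d\mu\to0$.

Fix $t\ge1$ and split this integral at $s=t$. We have $|A|^2\le C(1+m^2e^{-2s})$, and $\int|uX_3|\,d\mu\to0$ by Step 2. So by \eqref{eq:area} the part $\{s\ge t\}$ contributes at most $o(1)+Ce^{-t}$. The part $\{s\le t\}$ consists of $m$ periods. On it, $mX_3\to\sqrt2\,z$ and $e^{-|X|^2/2}\to e^{-1}$, and $|A|^2$ times the area element is invariant under dilation. In the limit we find
\[
|c|\int_{\Sigma\cap\{s\le t\}}|A_\Sigma|^2\,z\tanh z\le Ce^{-t}.
\]
The integral is positive and increases with $t$, so $c=0$.

Thus $u\to0$ uniformly on $K$. By Lemma \ref{lem:wings}, $\sup|u|/\varrho\to0$, a contradiction.
\end{proof}

\subsection{The linearized equation on $M$}
On the end the drift term in $L$ is unbounded. We handle it with the classical interior Schauder estimate for the heat equation, in the form that requires H\"older continuity only in space \cite{Br}. We recall the short proof.

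\begin{lemma}\label{lem:heat}
Let $\mathbf D_r\subset\R^2$ be the disc of radius $r$. If $v\in C^2(\overline{\mathbf D}_2\times[-1,0])$ and $g=\Delta v-\partial_tv$, then
\[
\|v(\cdot,0)\|_{C^{2,\alpha}(\mathbf D_1)}\le C\Big(\sup|v|+\sup_t\|g(\cdot,t)\|_{C^{0,\alpha}(\mathbf D_2)}\Big).
\]
\end{lemma}

\begin{proof}
Cut off $g$ outside $\mathbf D_{3/2}$, and let $w(t)=\int_0^{1+t}e^{\sigma\Delta}g(t-\sigma)\,d\sigma$. Then $v+w$ solves the homogeneous heat equation in $\mathbf D_{3/2}\times(-1,0]$, so its derivatives on $\mathbf D_1\times\{0\}$ are bounded by its supremum. To estimate $w$, use the heat kernel bounds $|D^ke^{\sigma\Delta}g|\le C\sigma^{(\alpha-k)/2}\|g\|_{C^{0,\alpha}}$ for $k=1,2,3$. They control $w$ in $C^2$. For two points at distance $d$, taking $k=2$ for $\sigma<d^2$ and $k=3$ for $\sigma>d^2$ bounds the increment of $D^2w$ by $Cd^\alpha\sup_t\|g\|_{C^{0,\alpha}}$.
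\end{proof}

\begin{theorem}\label{thm:linear}
For large $m$ and every symmetric $f$ with $\|f\|_0<\infty$, there is a symmetric function $u$ on $M$ with $Lu=f$ and $\|u\|_2\le C\|f\|_0$.
\end{theorem}

\begin{proof}
For large $\Lambda$, the Dirichlet problem for $L-\Lambda$ on $M_R$ is uniquely solvable in $C^{2,\alpha}$, and hence preserves symmetry. So the Fredholm alternative holds for $L$ among symmetric functions. By Proposition \ref{prop:apriori} there is a symmetric solution of $Lu_R=f$, vanishing on $\partial M_R$, with $|u_R|\le C\varrho\|f\|_0$. By interior Schauder estimates \cite[Chapter 6]{GT}, a subsequence converges as $R\to\infty$ to a symmetric solution $u\in C^{2,\alpha}_{loc}(M)$ with the same bound.

We must show that $\|u\|_{2,p}\le C\varrho(p)\|f\|_0$. If $|p|\le3$, this is the interior Schauder estimate at scale $1/m$: at that scale the coefficients of $m^{-2}L$ are uniformly bounded in $C^{0,\alpha}$, and $m^{-2}\omega\le2$.

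If $|p|\ge3$, let $\lambda=|p|/m$. For $q\in P$ with $|q-p|\le2\lambda$ and $-\lambda^2\le t\le0$, put
\[
\kappa=\sqrt{1-2t},\qquad v(q,t)=\kappa\,u(q/\kappa).
\]
For large $m$ we have $|q|/\kappa\ge(1-2/m)(|p|^{-2}+2m^{-2})^{-1/2}>5/2$, so $q/\kappa$ stays in the flat end. Differentiation gives
\[
\Delta v-\partial_tv=\kappa^{-1}f(q/\kappa).
\]
We have $|v|\le C|p|\,\|f\|_0$. The dilation by $\kappa$ takes the disc of radius $2|p/\kappa|/m$ about $p/\kappa$ to the disc of radius $2\lambda$ about $p$. So for each $t$, the $C^{0,\alpha}$ norm at scale $\lambda$ of the right side is at most
\[
C\kappa^{-1}|p/\kappa|^{-1}m^2\|f\|_0=C\lambda^{-2}|p|\,\|f\|_0 .
\]
Since $v(\cdot,0)=u$, Lemma \ref{lem:heat} at scale $\lambda$ gives $\|u\|_{2,p}\le C|p|\,\|f\|_0$.
\end{proof}

\section{The quadratic term}\label{sec:quadratic}

Let $u$ be a function on $M$ with $\|u\|_2\le m^{-2}$. Its normal graph $X_u=X+u\nu$ has induced metric $G$ and normal direction $\nu-V$, where
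\[
G=(I-uA)^2+\nabla u\otimes\nabla u,\qquad V=(I-uA)^{-1}\nabla u .
\]
Let $\F(u)$ be the left side of \eqref{eq:shrinker} for the graph, multiplied by $|\nu-V|$. This factor keeps the unbounded drift out of the nonlinear terms. Pairing the Hessian of $X_u$ with $\nu-V$ and using the Codazzi equation, we get
\begin{equation}\label{eq:F}
\F(u)=\tr\Big(G^{-1}\big(A-uA^2+\nabla^2u+2\nabla u\otimes AV+u\nabla_VA\big)\Big)+h+u-X\cdot V .
\end{equation}
The constant and linear terms are $E$ and $Lu$. We define $Q(u)=\F(u)-E-Lu$. It is symmetric if $u$ is. Where $M$ is flat,
\begin{equation}\label{eq:flat}
Q(u)=-\frac{\nabla^2u(\nabla u,\nabla u)}{1+|\nabla u|^2}.
\end{equation}

\begin{proposition}\label{prop:quadratic}
If $\|u\|_2,\|v\|_2\le\eps\le m^{-2}$, then $\|Q(u)-Q(v)\|_0\le Cm^2\eps\,\|u-v\|_2$.
\end{proposition}

\begin{proof}
Fix $p\in M$, let $\lambda=\varrho(p)/m$, and put
\[
\mathbf a=(\lambda A,\ \lambda^2\nabla A,\ \lambda^2X\otimes A),\qquad \mathbf u=(u/\lambda,\ \nabla u,\ \lambda\nabla^2u).
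\]
Then $\|\mathbf u\|_{0,p}\le Cm\|u\|_2$. Since $A$ vanishes outside $B_2$, Proposition \ref{prop:initial}(iii) gives $\|\mathbf a\|_{0,p}\le C(m^{-1}+e^{-s(p)})$.

By \eqref{eq:F} and the identity $V-\nabla u=uAV$, we have $\lambda Q(u)=q(\mathbf a,\mathbf u)$ for a fixed rational function $q$, which is smooth for bounded $\mathbf a$ and small $\mathbf u$. It vanishes to second order at $\mathbf u=0$, and by \eqref{eq:flat} to third order if also $\mathbf a=0$. By Taylor's formula, $\partial q/\partial\mathbf u$ is therefore a sum of smooth multiples of products $\mathbf a\otimes\mathbf u$ and $\mathbf u\otimes\mathbf u$. Integrating along the segment from $v$ to $u$ gives
\[
\lambda\|Q(u)-Q(v)\|_{0,p}\le C\big(m^{-1}+e^{-s(p)}+m\eps\big)\,m\eps\cdot m\|u-v\|_2 .
\]
As $m^2\eps\le1$, this implies
\[
\varrho(p)\,\|Q(u)-Q(v)\|_{0,p}\le C\big(1+me^{-s(p)}\big)\,m^2\eps\,\|u-v\|_2 .
\]
The factor $1+me^{-s}$ is at most $\omega$, and its integral against $|h|\,d\mu$ is bounded by \eqref{eq:area}. This controls both terms of the norm.
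\end{proof}

\section{The fixed point argument}\label{sec:fixed}

\begin{vartheorem}
For all large $m$ there is a smooth symmetric function $u$ on $M$, with $\|u\|_2\le Cm^{-3}$, whose normal graph $N_m$ has properties (i)--(vi).
\end{vartheorem}

\begin{proof}
Let $u_0=0$. Use Theorem \ref{thm:linear} to choose symmetric functions $u_1,u_2,\dots$ with
\[
Lu_1=-E,\qquad L(u_{k+1}-u_k)=Q(u_{k-1})-Q(u_k).
\]
By Proposition \ref{prop:error}, $\|u_1\|_2\le C_1m^{-3}$ for a constant $C_1$ independent of $m$. As long as $u_{k-1}$ and $u_k$ have norm at most $2C_1m^{-3}$, Proposition \ref{prop:quadratic} gives, for large $m$,
\[
\|u_{k+1}-u_k\|_2\le \frac{CC_1}{m}\,\|u_k-u_{k-1}\|_2\le\frac12\|u_k-u_{k-1}\|_2 .
\]
By induction this holds for all $k$, and the $u_k$ converge to a symmetric function $u$ with $\|u\|_2\le2C_1m^{-3}$. Since $Lu_{k+1}=-E-Q(u_k)$, the limit satisfies $\F(u)=0$. It is smooth by elliptic regularity, and its graph $N_m$ solves \eqref{eq:shrinker}.

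Because $|u|\le Cm^{-3}\varrho$, Proposition \ref{prop:initial}(iii) shows that $N_m$ is properly embedded, hence complete, and diffeomorphic to $M$. This proves (i). Properties (ii) and (iii) hold because $u$ is symmetric.

On bounded sets, $|u|+|\nabla u|+|\nabla^2u|\le C/m$. After dilation by $m/\sqrt2$, the graph function has $C^{2,\alpha}$ norm $O(m^{-2})$ there. So Proposition \ref{prop:initial}(i) gives (iv) and (vi) with convergence in $C^2$. The surfaces in (iv) solve \eqref{eq:shrinker}, and those in (vi) solve $H+2m^{-1}e_1\cdot\nu+2m^{-2}X\cdot\nu=0$. In both cases elliptic regularity improves the convergence to $C^k$ for every $k$.

Finally, on the flat end let $r=|X|\ge3$. There $|\nabla^2u|\le C/(mr)$, so the equation $\F(u)=0$ and \eqref{eq:flat} give
\[
\Big|\partial_r\Big(\frac ur\Big)\Big|=\frac{|r\,\partial_ru-u|}{r^2}\le\frac{C|\nabla^2u|}{r^2}\le\frac{C}{mr^3}.
\]
Integrating, we find a function $\varphi$ on the circle with
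\[
|u-r\varphi(\theta)|\le\frac{C}{mr}.
\]
Since $\|u\|_2<\infty$, the blow-downs $t^{-1}u(t\,\cdot)$ are bounded in $C^{2,\alpha}$ on compact subsets of $P\setminus\{0\}$ as $t\to\infty$. Hence $\varphi\in C^{2,\alpha}$, and the blow-downs converge in $C^2_{loc}$ to $r\varphi(\theta)$. So $N_m$ is asymptotic to the cone that is the graph of $r\varphi(\theta)$, which proves (v).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} R.~H. Bamler and B. Kleiner, \emph{On the multiplicity one conjecture for mean curvature flows of surfaces}, arXiv:2312.02106.

\bibitem{Br} A. Brandt, \emph{Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle}, Israel J. Math. 7 (1969), 254--262.

\bibitem{BNS} R. Buzano, H.~T. Nguyen and M.~B. Schulz, \emph{Noncompact self-shrinkers for mean curvature flow with arbitrary genus}, arXiv:2110.06027.

\bibitem{CSW} A. Carlotto, M.~B. Schulz and D. Wiygul, \emph{Spectral estimates for free boundary minimal surfaces via Montiel--Ros partitioning methods}, arXiv:2301.03055.

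\bibitem{CM} T.~H. Colding and W.~P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. (2) 175 (2012), 755--833.

\bibitem{FT} L. Foscolo and F. Trinca, \emph{Unstable minimal spheres with degree-1 Gauss lift in hyperk\"ahler 4-manifolds}, arXiv:2410.20396.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Gr} L.~M. Graves, \emph{Some mapping theorems}, Duke Math. J. 17 (1950), 111--114.

\bibitem{HMW} D. Hoffman, F. Mart\'in and B. White, \emph{Generating shrinkers by mean curvature flow}, arXiv:2502.20340.

\bibitem{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.

\bibitem{Il} T. Ilmanen, \emph{Lectures on mean curvature flow and related equations}, Trieste, 1995; arXiv:2601.21952.

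\bibitem{Ka} N. Kapouleas, \emph{Complete embedded minimal surfaces of finite total curvature}, J. Differential Geom. 47 (1997), 95--169.

\bibitem{KKM} N. Kapouleas, S.~J. Kleene and N.~M. M{\o}ller, \emph{Mean curvature self-shrinkers of high genus: non-compact examples}, J. Reine Angew. Math. 739 (2018), 1--39.

\bibitem{KW} N. Kapouleas and D. Wiygul, \emph{Minimal surfaces in the three-sphere by desingularizing intersecting Clifford tori}, Math. Ann. 383 (2022), 119--170.

\bibitem{MMR} F. Mart\'in, R. Mazzeo and M.~M. Rodr\'iguez, \emph{Minimal surfaces with positive genus and finite total curvature in $\mathbb H^2\times\mathbb R$}, arXiv:1208.5253.

\bibitem{MR} S. Montiel and A. Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, Lecture Notes in Math. 1481, Springer, 1991, 147--174.

\bibitem{N1} X.~H. Nguyen, \emph{Construction of complete embedded self-similar surfaces under mean curvature flow. Part I}, Trans. Amer. Math. Soc. 361 (2009), 1683--1701.

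\bibitem{N2} X.~H. Nguyen, \emph{Construction of complete embedded self-similar surfaces under mean curvature flow. Part II}, Adv. Differential Equations 15 (2010), 503--530.

\bibitem{N3} X.~H. Nguyen, \emph{Construction of complete embedded self-similar surfaces under mean curvature flow. Part III}, Duke Math. J. 163 (2014), 2023--2056; arXiv:1106.5272.

\bibitem{Tr} M. Traizet, \emph{Construction de surfaces minimales en recollant des surfaces de Scherk}, Ann. Inst. Fourier 46 (1996), 1385--1442.

\end{thebibliography}

\end{document}
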